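\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Energy-critical Gross--Pitaevskii equation]{Large ground states of the energy-critical Gross--Pitaevskii equation: a short proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pelinovsky and Sobieszek described the ground state of the energy-critical Gross--Pitaevskii equation with a harmonic potential when its supremum norm is large. We give a short and elementary proof of their theorem. A second derivative test shows that the ground state lies below the Aubin--Talenti solution of the same height on the entire half-line. The near-field and far-field estimates follow from this inequality by direct integration, and the asymptotics of the eigenvalue parameter, with the exact constants, are read off from the Pohozaev identity. The proof also covers the cubic equation in four dimensions.
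\end{abstract}

\maketitle

\section{Introduction}

This paper is about positive solutions of the stationary Gross--Pitaevskii equation
\begin{equation}
\label{GP}
(-\Delta + |x|^2) u - |u|^{2p} u = \lambda u, \qquad x \in \mathbb{R}^d,
\end{equation}
with the energy-critical power $p = \frac{2}{d-2}$. A \emph{ground state of height $b$} is a classical radial solution such that $u(0) = b$, $u'(r) < 0$ for $r = |x| > 0$, and $u(r) \to 0$ as $r \to \infty$. For $d \geq 4$, ground states exist precisely when $\lambda \in (0,d)$; see \cite{Selem,SW} and the account in \cite{PWW}. Since only radial functions appear, we allow $d = 2 + \frac{2}{p}$ to be non-integer.

Two explicit functions govern the limit $b \to \infty$. The first is the algebraic soliton of Aubin \cite{Aubin} and Talenti \cite{Talenti},
\begin{equation}
\label{soliton}
U_b(r) = \frac{b}{(1 + \alpha_p b^{2p} r^2)^{1/p}}, \qquad \alpha_p := \frac{p^2}{4(1+p)},
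\end{equation}
which solves $-\Delta U_b = U_b^{2p+1}$. The second is the decaying solution of $\Delta V = (r^2 - \lambda) V$ on $(0,\infty)$,
\begin{equation}
\label{V}
V_\lambda(r) = e^{-\frac{1}{2} r^2} \mathfrak{U}(r^2;\alpha,\beta), \qquad
\alpha := \frac{d - \lambda}{4} = \frac{p+1}{2p} - \frac{\lambda}{4}, \qquad \beta := 1 + \frac{1}{p},
\end{equation}
where $\mathfrak{U}$ is the Tricomi function \cite[Chapter 13]{AS}.

This limit has been analyzed in two ways. Pelinovsky, Wei, and Wu \cite{PWW} related $\lambda$ to the concentration scale of the energy minimizers. They split the solution into a (projected) soliton and a remainder and applied coercivity and elliptic estimates. Pelinovsky and Sobieszek \cite{PS} related $\lambda$ to $b$ and obtained pointwise approximations by $U_b$ and $V_\lambda$. Their shooting method uses four contraction arguments to control two families of solutions in the Emden--Fowler variables, and then matches two-term expansions of these families by the implicit function theorem.

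Our aim is to derive the whole theorem of \cite{PS} from the single inequality $u \leq U_b$. The plan is borrowed from older work on bounded domains. Atkinson and Peletier \cite{AP86,AP88} bounded radial solutions of $\Delta u + f(u) = 0$ from above by an explicit critical solution, using the sign of a function of Pohozaev type, and obtained lower bounds by inserting the upper bound into the equation. Brezis and Peletier \cite{BP} and Han \cite{Han} combined bounds of this kind with the Pohozaev identity \cite{Poh} to compute blow-up rates. With the harmonic potential, the function of Atkinson and Peletier vanishes at both ends of $(0,\infty)$, so its sign cannot come from monotonicity. The observation behind this paper is that it has no negative minimum.

We write $f \sim g$ if $f/g \to 1$ as $b \to \infty$. The letter $C$ stands for positive constants that depend only on $p$. The following statement contains Theorem 1.1 of \cite{PS}, where $p \in (0,1)$ and $a \in (0,\frac{p}{1+p})$.

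\begin{theorem}
\label{theorem-main}
Fix $p = \frac{2}{d-2} \in (0,1]$. For each $b$, let $u_b$ be any ground state of \eqref{GP} of height $b$, and let $\lambda = \lambda(b)$ be its eigenvalue parameter. As $b \to \infty$,
\begin{equation}
\label{lambda-b}
\lambda(b) \sim C_p \begin{cases}
b^{-2p}, & 0 < p < \frac{1}{2}, \\
b^{-1} \log b, & p = \frac{1}{2}, \\
b^{-2(1-p)}, & \frac{1}{2} < p < 1, \\
(\log b)^{-1}, & p = 1,
\end{cases}
\end{equation}
where $C_p = \frac{8(1+p)^2}{p^2(1-2p)}$ for $0 < p < \frac{1}{2}$, $C_{1/2} = 144$, $C_1 = 1$, and, for $\frac{1}{2} < p < 1$,
\begin{equation}
\label{Cp}
C_p = -\frac{\Gamma\big(\frac{p+1}{2p}\big) \Gamma\big(-\frac{1}{p}\big) \Gamma\big(\frac{2}{p}\big)}
{(1+p) \Gamma\big(\frac{p-1}{2p}\big) \Gamma\big(\frac{1}{p}\big) \Gamma\big(\frac{1}{p}-1\big) \Gamma\big(\frac{1}{p}+1\big)}
\left[ \frac{4(1+p)}{p^2} \right]^{\frac{1}{p}}.
\end{equation}
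For large $b$, the limit $c(b) := \lim\limits_{r \to \infty} e^{\frac{1}{2} r^2} r^{\frac{d-\lambda}{2}} u_b(r)$ exists, and
\begin{equation}
\label{c-b}
c(b) \sim A_p b^{-1}, \qquad A_p := \alpha_p^{-1/p} \, \Gamma\big(\tfrac{p+1}{2p}\big) / \Gamma\big(\tfrac{1}{p}\big).
\end{equation}
Finally, there are $B, C > 0$ such that for all $b \geq B$ and all $a \in (0,1)$,
\begin{gather}
\label{near}
\sup_{r \in [0,b^{-p(1-a)}]} b^{-1} |u_b(r) - U_b(r)| \leq C b^{-2p(1-a)}, \\
\label{middle}
\sup_{r \in [b^{-p(1-a)},1]} r^{\frac{2}{p}} |u_b(r) - c(b) V_\lambda(r)| \leq C c(b)^{2p+1} b^{2p(1-a)}, \\
\label{far}
\sup_{r \in [1,\infty)} e^{\frac{1}{2} r^2} r^{\frac{d-\lambda}{2}} |u_b(r) - c(b) V_\lambda(r)| \leq C c(b)^{2p+1}.
\end{gather}
\end{theorem}

\begin{remark}
The proof uses no result of \cite{PS} or \cite{PWW}, and no linearization, fixed-point theorem, or implicit function theorem. It needs one-variable calculus and the classical formulas for $\mathfrak{U}$ recalled in Section \ref{sec-2}. Integer values of $\frac{1}{p}$ need no special expansions.
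\end{remark}

\begin{remark}
The endpoint $p = 1$ is not reached by the shooting method \cite[Remark 1.2]{PS}. The logarithmic rate in this case, expressed through the concentration scale, is due to \cite{PWW}.
\end{remark}

The proof is arranged as follows. Section \ref{sec-2} records the Pohozaev identity and some properties of $V_\lambda$. The ground state is compared with $U_b$ in Section \ref{sec-3} and with $V_\lambda$ in Section \ref{sec-4}. In Section \ref{sec-5}, the two comparisons are matched at one radius, to leading order only, and Theorem \ref{theorem-main} follows.

\section{Preliminary results}
\label{sec-2}

Put $m := \frac{1}{p} \geq 1$, so that
\begin{equation}
\label{critical}
d = 2m+2, \qquad pd = 2(1+p), \qquad (1+p)(d-2) = d, \qquad \alpha_p = \frac{p}{2d}.
\end{equation}
A ground state $u = u_b \in C^2[0,\infty)$ is positive, is smooth for $r > 0$, and satisfies
\begin{equation}
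\label{ode}
\Delta u := u'' + \frac{d-1}{r} u' = (r^2 - \lambda - u^{2p}) u, \qquad u(0) = b, \quad u'(0) = 0.
\end{equation}
Its Pohozaev function is
\begin{equation}
\label{P}
P(r) := r^d \left[ (u')^2 + (\lambda - r^2) u^2 + \frac{u^{2p+2}}{1+p} \right] + (d-2) r^{d-1} u u'.
\end{equation}
By \eqref{ode}, the square bracket has derivative $-\frac{2(d-1)}{r} (u')^2 - 2 r u^2$, while $r^{d-1} u u'$ has derivative $r^{d-1} [(u')^2 - (\lambda - r^2) u^2 - u^{2p+2}]$. Therefore
\begin{equation}
\label{P-prime}
P'(r) = 2 r^{d-1} (\lambda - 2 r^2) u^2.
\end{equation}
The first lemma collects standard facts (compare \cite[Section 2]{BFPS}).

\begin{lemma}
\label{lem-basic}
Let $u$ be a ground state. If $R > 0$ and $R^2 \geq 1 + \lambda + u(R)^{2p}$, then
\begin{equation}
\label{decay}
|u'(r+1)| \leq u(r) \leq u(R) e^{R-r}, \qquad r \geq R.
\end{equation}
Moreover, $0 < \lambda < d$ and
\begin{equation}
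\label{pohozaev}
\lambda \int_0^\infty u^2 r^{d-1} dr = 2 \int_0^\infty u^2 r^{d+1} dr.
\end{equation}
\end{lemma}

\begin{proof}
On $[R,\infty)$ we have $u'' \geq \Delta u \geq u$, so $(u')^2 - u^2$ is nonincreasing there. It is bounded below by $-u^2 \to 0$, hence it is nonnegative. Thus $u' \leq -u$, which gives the second inequality in \eqref{decay}. The first holds because $u$ is positive and convex on $[R,\infty)$.

Every large $R$ is admissible, so $u$ and $u'$ decay exponentially. Integrating \eqref{P-prime} over $(0,\infty)$ gives \eqref{pohozaev}, whence $\lambda > 0$. For $\phi := e^{-r^2/2}$ we have $\Delta \phi = (r^2 - d) \phi$ and
$$
\left[ r^{d-1} (\phi u' - \phi' u) \right]' = r^{d-1} (d - \lambda - u^{2p}) \phi u.
$$
The left-hand side has zero integral over $(0,\infty)$, so $\lambda < d$.
\end{proof}

We recall from \cite[13.2.5, 13.1.8]{AS} that, for $z > 0$ and $\alpha > 0$,
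\begin{equation}
\label{Tricomi}
\mathfrak{U}(z;\alpha,\beta) = \frac{1}{\Gamma(\alpha)} \int_0^\infty e^{-zt} t^{\alpha-1} (1+t)^{\beta-\alpha-1} dt, \qquad
\lim_{z \to \infty} z^\alpha \mathfrak{U}(z;\alpha,\beta) = 1.
\end{equation}
The integral shows that $\mathfrak{U}$ and $\partial_z \mathfrak{U}$ are bounded for $z \geq 1$, so $V_\lambda$ and $V_\lambda'$ are $\mathcal{O}(r e^{-r^2/2})$ as $r \to \infty$. To evaluate the constant \eqref{Cp}, we also use \cite[13.1.3]{AS} in the following form: for $\beta \notin \mathbb{Z}$,
\begin{equation}
\label{connection}
\mathfrak{U}(z;\alpha,\beta) = \frac{\Gamma(\beta-1)}{\Gamma(\alpha)} z^{1-\beta} \mathfrak{M}(z;1+\alpha-\beta,2-\beta) + \frac{\Gamma(1-\beta)}{\Gamma(1+\alpha-\beta)} \mathfrak{M}(z;\alpha,\beta),
\end{equation}
where the Kummer function $\mathfrak{M}(z;\alpha,\beta) = 1 + \frac{\alpha}{\beta} z + \mathcal{O}(z^2)$ is entire in $z$.

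It is convenient to divide $V_\lambda$ by its singularity at the origin. Rescaling $t$ in \eqref{Tricomi}, we define
\begin{equation}
\label{G}
G_\lambda(r) := \frac{\Gamma(\alpha)}{\Gamma(m)} r^{2m} V_\lambda(r) = \frac{e^{-r^2/2}}{\Gamma(m)} \int_0^\infty e^{-t} t^{\alpha-1} (t + r^2)^{m-\alpha} dt.
\end{equation}

\begin{lemma}
\label{lem-G}
The function $G_\lambda(r)$ is positive and continuous in $(\lambda,r) \in [0,2] \times [0,\infty)$, and $G_\lambda(0) = 1$. For all $\lambda \in [0,2]$,
\begin{gather}
\label{G-mono}
G_\lambda(s) \leq C G_\lambda(r), \qquad s \geq r \geq 0, \\
\label{V-bounds}
\sup_{r > 0} r^{2m} V_\lambda(r) \leq C, \qquad \sup_{r \geq 1} e^{r^2/2} r^{2\alpha} V_\lambda(r) \leq C.
\end{gather}
\end{lemma}

\begin{proof}
For $\lambda \in [0,2]$ we have $\frac{1}{2} \leq \alpha \leq m$, and the first sentence follows from \eqref{G} by dominated convergence. The ratio $\frac{t+r^2}{1+r^2}$ lies between $t$ and $1$, so
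$$
C^{-1} \leq \frac{G_\lambda(r)}{e^{-r^2/2} (1+r^2)^{m-\alpha}} \leq C.
$$
This gives \eqref{V-bounds}. With $y := s^2 - r^2 \geq 0$, it also gives $G_\lambda(s)/G_\lambda(r) \leq C e^{-y/2} (1+y)^m$, which is bounded.
\end{proof}

\begin{remark}
As in \cite{PS}, the theorem takes the ground states as given. Although the proof does not need it, we recall why they exist for every height $b > 0$, also for non-integer $d$; compare \cite[Theorem 1.1]{BFPS}. For $\lambda \geq 0$, solve \eqref{ode} and let $(0,r_*)$ be the largest interval on which $u > 0 > u'$. If $r_* < \infty$, then either {\rm (i)} $u(r_*) = 0 > u'(r_*)$, or {\rm (ii)} $u(r_*) > 0 = u'(r_*)$. In case {\rm (ii)} we have $u''(r_*) > 0$, since $u''(r_*) = 0$ would give $u'''(r_*) = 2 r_* u(r_*) > 0$ and so $u' > 0$ just before $r_*$. Thus {\rm (i)} and {\rm (ii)} define disjoint open subsets of $\{\lambda \geq 0\}$. Case {\rm (i)} holds for large $\lambda$ by Sturm comparison on $[0,1]$. It fails for $\lambda = 0$, because it implies $P(r_*) > 0$, contrary to \eqref{P-prime}. By connectedness, $r_* = \infty$ for some $\lambda$. Then $u \to 0$, as otherwise $u'' \geq \Delta u \to +\infty$.
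\end{remark}

\section{Comparison with the algebraic soliton}
\label{sec-3}

The function $U_b^{-p}$ is affine in $r^2$. We show that $u_b^{-p}$ is convex in $r^2$, which yields the central lemma of the paper. The functions $Q$ and $H$ in its proof are modeled on those of \cite{AP86}.

\begin{lemma}
\label{lem-soliton}
Every ground state $u$ of height $b > 0$ satisfies
\begin{equation}
\label{sandwich}
0 \leq U_b(r) - u(r) \leq \tfrac{1}{2} b r^2, \qquad r \geq 0.
\end{equation}
\end{lemma}

\begin{proof}
For $r > 0$, define
$$
Q := -\frac{u'}{r u^{p+1}} > 0, \qquad H := (1+p) P - p r^d (\lambda - r^2) u^2,
$$
and note that $(u^{-p})' = p r Q$. By \eqref{critical}, \eqref{ode}, and \eqref{P},
\begin{equation}
\label{Q-prime}
Q' = \frac{1}{r u^{p+2}} \left[ (1+p) (u')^2 + (\lambda - r^2) u^2 + u^{2p+2} + \frac{d}{r} u u' \right] = \frac{H}{r^{d+1} u^{p+2}}.
\end{equation}
By \eqref{P-prime} and $pd = 2(1+p)$,
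$$
H' = -2p r^d (\lambda - r^2) u u' - 2 r^{d+1} u^2 = 2 r^{d+1} u^{p+2} \Phi, \qquad \Phi := p (\lambda - r^2) Q - u^{-p}.
$$

We claim that $H \geq 0$. Suppose not. Since $H \to 0$ as $r \to 0$ and, by \eqref{decay}, as $r \to \infty$, it attains a negative minimum at some $r_0 > 0$. There $\Phi(r_0) = 0$, which forces $\lambda - r_0^2 > 0$. Also $Q'(r_0) < 0$ by \eqref{Q-prime}. Hence
$$
\Phi'(r_0) = p (\lambda - r_0^2) Q'(r_0) - 3 p r_0 Q(r_0) < 0.
$$
This means that $H''(r_0) < 0$, which is impossible at a minimum. The claim follows.

Thus $Q$ is nondecreasing. Since $u''(0) = -(\lambda + b^{2p}) b/d$ and $\lambda > 0$, we get $Q \geq Q(0^+) \geq b^p/d$. Integrating $(u^{-p})' = prQ$ gives
$$
u^{-p} \geq b^{-p} + \frac{p}{2d} b^p r^2 = U_b^{-p},
$$
that is, $u \leq U_b$. Consequently,
$$
r^{1-d} \left[ r^{d-1} (U_b - u)' \right]' = u^{2p+1} - U_b^{2p+1} + (\lambda - r^2) u \leq \lambda b \leq d \, b.
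$$
Two integrations from $r = 0$ give $U_b - u \leq \frac{1}{2} b r^2$.
\end{proof}

We introduce the width $\varepsilon$ of the soliton and the quotient $\theta_b$ by
\begin{equation}
\label{eps}
\varepsilon := \alpha_p^{-1/2} b^{-p}, \qquad U_b(r) = \frac{\alpha_p^{-m} b^{-1}}{(\varepsilon^2 + r^2)^m}, \qquad \theta_b := \frac{u_b}{U_b} \in (0,1].
\end{equation}
In this notation, the Pohozaev identity \eqref{pohozaev} reads
\begin{equation}
\label{ratio}
\lambda(b) = \frac{2 I_{m+2}}{I_{m+1}},
\end{equation}
where, for real $n > 0$,
\begin{equation}
\label{In}
I_n := \int_0^\infty \theta_b(r)^2 \frac{r^{2n-1} \, dr}{(\varepsilon^2 + r^2)^{2m}} = \varepsilon^{2n-4m} \int_0^\infty \theta_b(\varepsilon y)^2 \frac{y^{2n-1} \, dy}{(1 + y^2)^{2m}}.
\end{equation}
We also fix $\sigma \in (\frac{m}{m+1},1)$ and put $\rho := \varepsilon^\sigma$, so that $\rho \to 0$ and $\rho/\varepsilon \to \infty$ as $b \to \infty$.

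\begin{lemma}
\label{lem-theta}
For large $b$, we have $\theta_b(r) \leq C e^{-r/2}$ for all $r \geq 0$. As $b \to \infty$,
$$
\sup_{r \in [0,\rho]} |\theta_b(r) - 1| \to 0 \qquad \text{and} \qquad \lambda(b) \to 0.
$$
\end{lemma}

\begin{proof}
Take $R := \sqrt{d+2}$. For large $b$ we have $u_b(R) \leq U_b(R) \leq 1$, so \eqref{decay} applies and gives
$$
\theta_b(r) \leq e^{R-r} \frac{U_b(R)}{U_b(r)} \leq e^{R-r} (r/R)^{2m}, \qquad r \geq R.
$$
Together with $\theta_b \leq 1$, this proves the exponential bound. On $[0,\rho]$, the estimate \eqref{sandwich} and the choice of $\sigma$ give
$$
0 \leq 1 - \theta_b \leq \tfrac{1}{2} \rho^2 (1 + \rho^2/\varepsilon^2)^m \to 0.
$$

In particular, $\theta_b(\varepsilon y) \to 1$ for every $y > 0$. Fatou's lemma, applied to the last integral in \eqref{In}, shows that $I_{m+1} \to \infty$: the prefactor diverges if $m > 1$, and the limiting integral diverges if $m = 1$. For fixed $\delta > 0$, the exponential bound shows that $[\delta,\infty)$ makes a bounded contribution to $I_{m+2}$, so $I_{m+2} \leq \delta^2 I_{m+1} + \mathcal{O}(1)$. By \eqref{ratio}, $\limsup \lambda(b) \leq 2 \delta^2$ for every $\delta > 0$.
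\end{proof}

\section{Comparison with the Tricomi function}
\label{sec-4}

From now on, $b$ is so large that $\lambda = \lambda(b) \in (0,2]$. Lemma \ref{lem-soliton} already controls the nonlinear term, because
\begin{equation}
\label{potential}
u_b(r)^{2p} \leq U_b(r)^{2p} \leq \alpha_p^{-1} \varepsilon^2 r^{-4}.
\end{equation}
A single Wronskian identity therefore describes the whole region $r \gg \varepsilon$.

\begin{lemma}
\label{lem-far}
The limit $c = c(b)$ in Theorem \ref{theorem-main} exists, is finite and positive, and
\begin{equation}
\label{far-bound}
0 \leq 1 - \frac{u_b(r)}{c V_\lambda(r)} \leq \frac{C \varepsilon^2}{r^2}, \qquad r > 0.
\end{equation}
\end{lemma}

\begin{proof}
Write $u = u_b$ and $V = V_\lambda$. The Wronskian $W := r^{d-1} (V u' - V' u)$ tends to zero at infinity and satisfies $W' = -r^{d-1} V u^{2p+1}$. Since $r^{d-1} V$ is a constant multiple of $r G_\lambda$,
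$$
\left( \log \frac{u}{V} \right)'(r) = \frac{W(r)}{r^{d-1} V(r) u(r)} = \int_r^\infty \frac{s G_\lambda(s) u(s)}{r G_\lambda(r) u(r)} \, u(s)^{2p} ds.
$$
By \eqref{G-mono}, \eqref{potential}, and $u(s) \leq u(r)$, the right-hand side lies between $0$ and $C \varepsilon^2 r^{-3}$. Hence $u/V$ increases to a finite limit $c > 0$, and $e^{-C \varepsilon^2/r^2} \leq u/(cV) \leq 1$. This implies \eqref{far-bound}. By \eqref{Tricomi}, $c$ is also the limit of $e^{r^2/2} r^{2\alpha} u(r)$, where $2\alpha = \frac{d-\lambda}{2}$.
\end{proof}

\section{Matching the comparisons: the proof of Theorem \ref{theorem-main}}
\label{sec-5}

By \eqref{G}, \eqref{eps}, and \eqref{far-bound}, we have, uniformly for $r \geq \rho$,
\begin{equation}
\label{match}
\theta_b(r) = \gamma G_\lambda(r) \left( 1 + \frac{\varepsilon^2}{r^2} \right)^m \frac{u_b(r)}{c V_\lambda(r)} = \gamma G_\lambda(r) [1 + o(1)], \qquad
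\gamma := \alpha_p^m \frac{\Gamma(m)}{\Gamma(\alpha)} \, b \, c(b).
\end{equation}
At $r = \rho$, both $\theta_b(\rho)$ and $G_\lambda(\rho)$ tend to $1$, by Lemmas \ref{lem-theta} and \ref{lem-G}. Hence $\gamma \to 1$. Since $\lambda \to 0$, we have $\alpha \to \frac{p+1}{2p}$, and \eqref{c-b} follows.

The bound \eqref{near} is contained in \eqref{sandwich}. By \eqref{c-b}, we have $\varepsilon^2 \leq C c^{2p}$ for large $b$, so \eqref{far-bound} gives
$$
|u_b(r) - c V_\lambda(r)| \leq C c^{2p+1} r^{-2} V_\lambda(r), \qquad r > 0.
$$
The two inequalities in \eqref{V-bounds} turn this into \eqref{middle} and \eqref{far}.

It remains to evaluate \eqref{ratio}. Using Lemma \ref{lem-theta} for $r \leq \rho$, formula \eqref{match} for $r \geq \rho$, and the joint continuity of $G_\lambda(r)$, we see that $\theta_b \to G_0$ uniformly on bounded subsets of $[0,\infty)$. We claim that
\begin{equation}
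\label{moments}
I_n \sim \begin{cases}
\dfrac{\Gamma(n) \Gamma(2m-n)}{2 \Gamma(2m)} \, \varepsilon^{2n-4m}, & 0 < n < 2m, \\[3mm]
|\log \varepsilon|, & n = 2m, \\[2mm]
\displaystyle \int_0^\infty G_0(r)^2 r^{2n-4m-1} dr, & n > 2m.
\end{cases}
\end{equation}
For $n < 2m$, apply dominated convergence to the second integral in \eqref{In}, using $\theta_b \leq 1$; the limit is Euler's Beta integral. For $n > 2m$, apply it to the first integral, using $\theta_b \leq C e^{-r/2}$. For $n = 2m$, fix $\delta > 0$. The contribution of $[\delta,\infty)$ to $I_{2m}$ stays bounded, while
$$
\int_0^\delta \frac{r^{4m-1} \, dr}{(\varepsilon^2 + r^2)^{2m}} = \int_0^{\delta/\varepsilon} \frac{y^{4m-1} \, dy}{(1+y^2)^{2m}} \sim |\log \varepsilon|.
$$
So the upper and lower limits of $I_{2m}/|\log \varepsilon|$ lie between the minimum and the maximum of $G_0^2$ on $[0,\delta]$. Letting $\delta \to 0$ proves \eqref{moments}.

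We now insert \eqref{moments} into \eqref{ratio} and use $\varepsilon^2 = \alpha_p^{-1} b^{-2p}$.

\medskip

{\bf Case $p \in (0,\frac{1}{2})$.} Here $m + 2 < 2m$, and
$$
\lambda(b) \sim \frac{2 \Gamma(m+2) \Gamma(m-2)}{\Gamma(m+1) \Gamma(m-1)} \varepsilon^2 = \frac{2(m+1)}{m-2} \varepsilon^2 = \frac{8(1+p)^2}{p^2 (1-2p)} b^{-2p}.
$$

{\bf Case $p = \frac{1}{2}$.} Here $m = 2$, $\varepsilon^2 = 24 b^{-1}$, $I_3 \sim \frac{1}{6} \varepsilon^{-2}$, and $I_4 \sim |\log \varepsilon|$. Hence
$$
\lambda(b) \sim 12 \varepsilon^2 |\log \varepsilon| \sim 144 \, b^{-1} \log b.
$$

{\bf Case $p \in (\frac{1}{2},1)$.} Here $m + 1 < 2m < m + 2$, so $I_{m+2} \to \int_0^\infty v^2 r^{d+1} dr$, where $v := r^{-2m} G_0$ solves $\Delta v = r^2 v$. The computation of \eqref{P-prime}, with $\lambda = 0$ and without the nonlinear term, provides a primitive:
\begin{equation}
\label{primitive}
4 r^{d+1} v^2 = -\left[ r^{2m+1} v' \, (r v' + 2m v) - r^{2m+4} v^2 \right]'.
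\end{equation}
For $\lambda = 0$, both Kummer functions in \eqref{connection} have the form $\mathfrak{M}(z;\frac{s}{2},s) = e^{z/2} [1 + \mathcal{O}(z^2)]$. Therefore, as $r \to 0$,
$$
v(r) = r^{-2m} + \kappa + \mathcal{O}(r^{4-2m}), \qquad \kappa := \frac{\Gamma(\frac{m+1}{2}) \Gamma(-m)}{\Gamma(m) \Gamma(\frac{1-m}{2})},
$$
and this expansion may be differentiated. Since $m < 2$, we get $r^{2m+1} v' \to -2m$, $r v' + 2m v \to 2m\kappa$, and $r^{2m+4} v^2 \to 0$. The bracket in \eqref{primitive} thus tends to $-4m^2 \kappa$ at the origin, and it vanishes at infinity. Hence $I_{m+2} \to -m^2 \kappa$ and
$$
\lambda(b) \sim -\frac{4 m^2 \kappa \, \Gamma(2m)}{\Gamma(m+1) \Gamma(m-1)} \, \alpha_p^{1-m} b^{-2(1-p)}.
$$
As $4 m^2 \alpha_p = \frac{1}{1+p}$, the coefficient equals \eqref{Cp}.

\medskip

{\bf Case $p = 1$.} Here $m = 1$, and \eqref{G} gives $G_0(r) = e^{-r^2/2}$. Hence $I_2 \sim \log b$ and $I_3 \to \frac{1}{2}$, so that $\lambda(b) \sim (\log b)^{-1}$.

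\medskip

This establishes \eqref{lambda-b} and completes the proof of Theorem \ref{theorem-main}. \qed

\end{document}
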